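# The General Twist Map and a Kodaira List for K3 Fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the twist map from cyclic quotients of weighted K3 surfaces to arbitrary finite symmetry groups of arbitrary projective K3 surfaces. We decide exactly when the result is Calabi–Yau, show that every Calabi–Yau threefold with a K3 fibration of constant modulus arises in this way, and compute its Picard and stringy Euler numbers. We then obtain the K3 analogue of Kodaira's list of coefficients in the canonical bundle formula. The log canonical threshold of a fiber of any K3 fibration on a Calabi–Yau threefold with terminal singularities takes one of 392 values, and each value occurs on a twist.

## 1 Introduction

Heterotic/type II duality in four dimensions [1] is tied to K3 fibrations [2], to which the six-dimensional duality can be applied fiber by fiber [3]. The twist map of Hunt and Schimmrigk [4] builds such fibrations from a single K3 surface. Hunt, Lynker and Schimmrigk [5] describe it for weighted hypersurfaces and extend it to a class of complete intersections of codimension two. Their group is $\mathbb Z_\ell$, and their curve is an $\ell$-fold cover of $\mathbb P^1$ with $2\ell$ identical branch points.

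Later work allowed other weighted curves and described the singular fibers in examples [6,7]. The Borcea–Voisin construction and its variants [8] cover the case of an elliptic curve. These are all sufficient conditions for a quotient to be Calabi–Yau. Theorem 1 below gives a necessary and sufficient condition, for all curves and finite groups, together with a converse.

The general construction also answers a question about fibrations of varying modulus. In the canonical bundle formula a fiber $X_p$ enters with coefficient $1-\lambda$, where $\lambda=\operatorname{lct}(X,X_p)$ is its log canonical threshold. For non-multiple elliptic fibers Kodaira's values are
$$\lambda=1,\ \tfrac56,\ \tfrac34,\ \tfrac23,\ \tfrac12,\ \tfrac13,\ \tfrac14,\ \tfrac16 .$$
For K3 fibers, $e^{2\pi i\lambda}$ is a monodromy eigenvalue, which bounds the denominator [9,10]. Local contributions have been tabulated for special fibers of Picard rank 19 [11], and thresholds near 1 on smooth threefolds are classified [12]. To our knowledge the exact list has not been determined. Theorem 2 does this: exactly forty of the 432 natural candidates fail to occur.

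We work over $\mathbb C$. A *Calabi–Yau threefold* is projective, has $\mathbb Q$-factorial terminal singularities, and satisfies $K_X\sim0$ and $h^1(\mathcal O_X)=0$. Smooth ones are included. We write $\mathbf e(u)=e^{2\pi iu}$.

## 2 K3 Surfaces and Their Symmetries

### 2.1 Ages

Let $S$ be a projective K3 surface with holomorphic 2-form $\omega$, and let $G\subset\operatorname{Aut}(S)$ be finite. Define $\delta$ by $h^*\omega=\delta(h)\omega$. The pair $(S,G)$ is *purely non-symplectic* if $\delta$ is injective. The order of $\delta(G)$ lies in the set [13]
$$I=\{m:\varphi(m)\le20,\ m\ne60\}.$$

Near a point of a component $Z$ of the fixed locus $S^h$, there are coordinates with $h^*x=\mathbf e(u)x$ and $h^*y=\mathbf e(v)y$, where $0\le u,v<1$. Put $\operatorname{age}(h,Z)=u+v$, so that $\delta(h)=\mathbf e(\operatorname{age}(h,Z))$. Let $\mathcal A(S,G)$ be the set of ages in $[0,1)$ of all elements of $G$. It contains 0 and is a deformation invariant.

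For a rational $k$-canonical form $\eta$ and a prime divisor $E$ on some birational model, put $A_\eta(E)=1+\operatorname{ord}_E(\eta)/k$. We use the same notation for roots of $\eta$. In a finite cover this log discrepancy is multiplied by the ramification index.

We use three standard facts from the McKay correspondence, in the valuative form of Ito and Reid [14]. Let a finite group act faithfully on a smooth variety. Let $E'$ be a divisor over it, with inertia group of order $r$, and let $h$ be the generator that multiplies a uniformizer by $\mathbf e(1/r)$.

* **(F1)** The element $h$ fixes the center of $E'$ pointwise. Eigencoordinates $x_i$ at a general point of the center, with exponents $u_i\in[0,1)$, satisfy $\operatorname{ord}_{E'}(x_i)/r\in u_i+\mathbb Z_{\ge0}$.
* **(F2)** The log discrepancy of $E'$ for $\bigwedge dx_i/x_i$ is a nonnegative integer. It vanishes only if $E'$ is monomial in the $x_i$.
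* **(F3)** For any group element and any component of its fixed locus, the monomial valuation with weights $u_i$ is independent of the eigencoordinates. It is integral on invariant functions.

**Lemma 1.** *Regard $\eta=\omega^{|G|}$ as a form on $S/G$. Then*
$$\mathcal A(S,G)=\{kA_\eta(\Gamma):\ \Gamma\text{ a divisor over }S/G,\ k\in\mathbb Z_{\ge0}\}\cap[0,1).$$

*Proof.* By (F3), the monomial valuation with weights $(u,v)\neq(0,0)$ restricts to $k\operatorname{ord}_\Gamma$ with $k$ an integer. Its log discrepancy is $u+v=kA_\eta(\Gamma)$.

Conversely, take $\Gamma'$ over $S$ above $\Gamma$, with $r$ and $h$ as before. By (F1) and (F2),
$$kA_\eta(\Gamma)=kA_\omega(\Gamma')/r\ \ge\ k(\operatorname{ord}_{\Gamma'}x+\operatorname{ord}_{\Gamma'}y)/r\ \ge\ \operatorname{age}(h^k),$$
with the age taken along the center of $\Gamma'$. The two ends are congruent modulo 1, because $\delta(h)=\mathbf e(A_\omega(\Gamma')/r)$. If the left end is less than 1, they are equal. ∎

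The minimal resolution $S'$ of $S/\ker\delta$ is again a K3 surface [13]. Lemma 1 therefore gives
$$\mathcal A(S,G)=\mathcal A(S',G/\ker\delta),\tag{1}$$
and the pair on the right is purely non-symplectic.

### 2.2 Surfaces with Four Monomials

Suppose that $S$ is birational to a Delsarte surface $M_1+M_2+M_3+M_4=0$ in $(\mathbb C^*)^3$, as in [15], with $\omega=\operatorname{Res}\,dx\,dy\,dz/\sum M_i$. Suppose also that
$$(xyz)^m=\prod M_i^{w_i},\qquad \sum w_i=m,\qquad w_i>0,\qquad\gcd(w_i)=1.$$
Let $G$ be the finite group of torus translations that fix all ratios $M_i/M_j$. Then $\delta$ is the character of $xyz/M_1$, and it has order $m$.

**Lemma 2.** *The set $m\mathcal A(S,G)$ consists of the integers less than $m$ of the form $bw_i+cw_j$, with $b,c\in\mathbb Z_{\ge0}$.*

*Proof.* The monomials identify $S/G$ birationally with the plane $\sum M_i=0$ in $\mathbb P^3$. On this plane $\omega$ has order $w_i/m-1$ along the line $L_i=\{M_i=0\}$. The four lines are in general position. A monomial valuation with weights $(b,c)$ at $L_i\cap L_j$ has log discrepancy $(bw_i+cw_j)/m$. By (F2), every other divisor has log discrepancy at least 1. Now apply Lemma 1. ∎

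Table 1 lists the surfaces we need. Such equations appear in [13,16,17]. A *gap* is an integer $0<k<m$ with $k/m\notin\mathcal A$.

**Table 1.** Weights are listed in the order of the monomials.

| $m$ | Polynomial | Weights | Gaps |
|---|---|---|---|
| 16 | $y^2+x^3+xz+xz^5$ | 8,4,1,3 | none |
| 20 | $y^2+x^3+x+xz^5$ | 10,5,1,4 | none |
| 22 | $y^2+x^3+xz^5+z^2$ | 11,6,4,1 | none |
| 24 | $y^2+x^3+z^3+z^7$ | 12,8,1,3 | none |
| 26 | $y^2+x^3+xz^5+z$ | 13,7,5,1 | none |
| 28 | $y^2+x^3+x+z^7$ | 14,9,1,4 | none |
| 30 | $y^2+x^3+z^2+z^7$ | 15,10,1,4 | none |
| 36 | $y^2+x^3+z+z^7$ | 18,12,1,5 | none |
| 42 | $y^2+x^3+1+z^7$ | 21,14,1,6 | none |
| 27 | $xz^3+x^3y+y^3+1$ | 9,6,7,5 | 1–4, 8 |
| 32 | $y^2+x^3+xz^6+z$ | 16,9,5,2 | 1, 3 |
| 32† | $y^2+xz^5+x^5+xz$ | 16,5,4,7 | 1–3, 6 |
| 34 | $y^2+x^3+xz^7+z^2$ | 17,10,4,3 | 1, 2, 5 |
| 34† | $y^2+xz^5+x^5+z^2$ | 17,4,6,7 | 1–3, 5, 9 |
| 38 | $y^2+x^3+xz^7+z$ | 19,11,5,3 | 1, 2, 4, 7 |
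| 38† | $y^2+x^5z+xz^4+1$ | 19,6,8,5 | 1–4, 7, 9 |
| 40† | $y^2+x^5+xz^5+x$ | 20,5,8,7 | 1–4, 6, 9, 11 |
| 44 | $y^2+x^3+x+z^{11}$ | 22,13,5,4 | 1–3, 6, 7, 11 |
| 48 | $y^2+x^3+z+z^9$ | 24,16,3,5 | 1, 2, 4, 7 |
| 50† | $y^2+x^6+xz^5+z$ | 25,7,8,10 | 1–6, 9, 11–13, 19 |
| 54 | $y^2+x^3+z+z^{10}$ | 27,18,4,5 | 1–3, 6, 7, 11 |
| 66 | $y^2+x^3+1+z^{11}$ | 33,22,5,6 | 1–4, 7–9, 13, 14, 19 |

Each row defines a K3 surface, with $\omega$ of the stated form. Row 27 is a smooth quartic. The rows marked † are double planes branched over sextics, whose singularities are, in order, $5A_1$, $A_4$, $A_1$, $5A_1$ and none. The other rows are minimal Weierstrass equations with coefficients in $\mathcal O(8)$ and $\mathcal O(12)$. By (1), each row gives a purely non-symplectic pair of order $m$ with the listed gaps.

Let $\Lambda$ be the set of reduced fractions $a/m\in(0,1]$ with $m\in I$, except for the forty in Table 2. Since $\sum_{m\in I}\varphi(m)=432$, the set $\Lambda$ has **392** elements.

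**Table 2.** The excluded fractions $a/m$.

| $m$ | $a$ | $m$ | $a$ |
|---|---|---|---|
| 17 | 16 | 38 | 31, 37 |
| 19 | 17, 18 | 40 | 29, 31, 37, 39 |
| 25 | 19, 22, 23, 24 | 44 | 37, 41, 43 |
| 27 | 26 | 48 | 41, 47 |
| 32 | 29, 31 | 50 | 31, 37, 39, 41, 47, 49 |
| 33 | 26, 29, 31, 32 | 54 | 43, 47, 53 |
| 34 | 29, 33 | 66 | 47, 53, 59, 65 |

**Lemma 3.** *If $\lambda\in\Lambda$, then $1-\lambda$ is an age for some row of Table 1. If $a/m$ is in Table 2, then $1-a/m$ is not an age for any purely non-symplectic pair of order $m$.*

*Proof.* In a purely non-symplectic pair an age determines the group element. So the subgroup of order $m'$ has age set $\mathcal A\cap\frac1{m'}\mathbb Z$. Every $m\in I$ outside Table 2 divides the order of one of the first nine rows, and those rows have no gaps.

For the remaining fourteen orders we use the classification of Brandhorst [17], in the form of Brandhorst and Hofmann [18, Table 1]. Purely non-symplectic pairs form exactly

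* one deformation class for $m=17,19,25,33,40,44,48,50,54,66$;
* two deformation classes for $m=27,32,34,38$.

The subgroups of index two in rows 34, 38, 50, 54 and 66 give:

| order | 17 | 19 | 25 | 27 | 33 |
|---|---|---|---|---|---|
| gaps | 1 | 1, 2 | 1, 2, 3, 6 | 1, 3 | 1, 2, 4, 7 |

Together with Table 1, this supplies the required number of pairs for each order. Where there are two, their gaps differ, so they are not deformation equivalent. Hence these pairs represent all classes. For each $m$, Table 2 lists the numbers $a=m-k$, where $k$ is prime to $m$ and is a gap for every class. ∎

## 3 K3 Fibrations of Constant Modulus

### 3.1 The General Twist Map

For $g\in\operatorname{Aut}(S)$ of finite order $n$, define
$$\lambda(g)=\max\Big\{\frac{1-\operatorname{age}(g^j,Z)}{j}:\ 1\le j\le n,\ Z\text{ a component of }S^{g^j}\Big\}.\tag{2}$$
Taking $j=n$ shows $\lambda(g)\ge1/n$. Let $\mathcal C(g)$ be the set of pairs $(j,Z)$ that attain the maximum, with $Z$ taken up to the action of $g$.

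Write $\delta(g)=\mathbf e(-\mu(g))$ with $0<\mu(g)\le1$. Each number $j\mu(g)+\operatorname{age}(g^j,Z)$ is a positive integer, so $\lambda(g)\le\mu(g)$. Call $g$ **admissible** if $\lambda(g)=\mu(g)$, that is, if
$$j\mu(g)+\operatorname{age}(g^j,Z)=1\quad\text{for some }(j,Z).\tag{3}$$

Now let $G\subset\operatorname{Aut}(S)$ be any finite group, and let $C\to B$ be a $G$-cover of smooth connected projective curves, branched at $p_1,\dots,p_N$. Choose a point $q_i$ above $p_i$. Let $g_i$, of order $n_i$, be the generator of its stabilizer that multiplies a local coordinate by $\mathbf e(1/n_i)$. Put $\lambda_i=\lambda(g_i)$.

The *general twist map* is the rational map
$$C\times S\dashrightarrow X$$
to a $\mathbb Q$-factorial terminal minimal model $f:X\to B$ of $(C\times S)/G$ over $B$. Such a model exists by the minimal model program for threefolds.

**Theorem 1.**

**(a)** *We have $\operatorname{lct}(X,X_{p_i})=\lambda_i$. The components of $X_{p_i}$ correspond bijectively to $\mathcal C(g_i)$, and the component $(j,Z)$ has multiplicity $j$.*

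**(b)** $K_X\sim_{\mathbb Q}f^*\big(K_B+\sum(1-\lambda_i)p_i\big)$.

**(c)** *The quotient $(C\times S)/G$ is birational to a Calabi–Yau threefold if and only if $B=\mathbb P^1$, every $g_i$ is admissible, and*
$$\sum_i(1-\lambda_i)=2.\tag{4}$$
*In that case $X$ is Calabi–Yau.*

**(d)** *Every Calabi–Yau threefold with a K3 fibration whose general fibers are mutually isomorphic is such an $X$.*

The shape of (b) is known for isotrivial fibrations [19]. The new information is the value (2) of its coefficients.

*Proof.* (a) Fix $p\in B$ and a point $q$ above it. We drop the index $i$, and allow $n=1$. Choose coordinates $s$ at $q$ and $t=s^n$ at $p$, and set
$$\Omega_c=t^{c-1}dt\wedge\omega=n\,s^{nc}\,\frac{ds}{s}\wedge\omega .$$
Near $X_p$ the divisor of $\Omega_c$ is vertical and nef over $B$. By Zariski's lemma it is a multiple of $X_p$, so it vanishes for a unique value $c=\lambda$. As $X$ is terminal, $A_{\Omega_\lambda}(E)\ge1$ for all divisors $E$ over $X_p$, with equality exactly for the components of $X_p$.

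We now compute on $C\times S$. Lift $E$ to a divisor $E'$ centered in $\{q\}\times S$. Its distinguished inertia generator is $g^j$ for some $1\le j\le n$, and its center lies in $\{q\}\times Z$ for a component $Z$ of $S^{g^j}$. Since $\operatorname{ord}_{E'}s>0$, (F1) gives $\operatorname{ord}_{E'}(s)/r\ge j/n$. For $c>0$, (F1) and (F2) then give
$$A_{\Omega_c}(E)\ \ge\ \frac{nc\operatorname{ord}_{E'}s+\operatorname{ord}_{E'}x+\operatorname{ord}_{E'}y}{r}\ \ge\ jc+\operatorname{age}(g^j,Z).\tag{5}$$
Equality throughout forces $\operatorname{ord}_{E'}/r$ to be the monomial valuation with weights $(j/n,u,v)$.

Conversely, for any $(j,Z)$ this valuation is integral on invariant functions. It restricts to $k\operatorname{ord}_E$ with $k\ge1$ an integer, and
$$kA_{\Omega_c}(E)=jc+\operatorname{age}(g^j,Z),\qquad k\operatorname{ord}_Et=j .$$

Take $c=\lambda(g)$. By (5), $A_{\Omega_c}(E)\ge1$ for all $E$. For $(j,Z)\in\mathcal C(g)$ it follows that $k=1$ and $A_{\Omega_c}(E)=1$. Since $A_{\Omega_c}(E)$ increases strictly with $c$, we conclude that $\lambda=\lambda(g)$.

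The components of $X_p$ therefore come exactly from $\mathcal C(g)$, with multiplicities $j$. Two of these valuations have the same restriction precisely when they are conjugate under $\langle g\rangle$. This gives the bijection.

Finally, the log discrepancies of $(X,\lambda X_p)$ are the numbers $A_{\Omega_0}(E)$. They are nonnegative, and the image of $\{q\}\times S$ gives zero. So $\lambda$ is the threshold.

(b) We have $dt\wedge\omega=t^{1-\lambda}\Omega_\lambda$. Hence, for a rational 1-form $\theta$ on $B$, the form $\theta\wedge\omega$ has divisor $f^*(\operatorname{div}\theta+\sum(1-\lambda_i)p_i)$. Its $|G|$-th power is single-valued on $X$.

(c) By Hilbert's Theorem 90 there is a nonzero rational function $\phi$ on $C$ with character $\delta^{-1}$. Then $\Omega=\phi\,\theta\wedge\omega$ is a rational 3-form on $X$. Since $\operatorname{ord}_{q_i}\phi\equiv n_i\mu(g_i)\pmod{n_i}$, we get $\operatorname{div}\Omega=f^*D$, where:

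* the coefficient of $D$ at $p_i$ is congruent to $\mu(g_i)-\lambda_i$ modulo 1;
* all other coefficients are integers;
* $\deg D=\deg K_B+\sum(1-\lambda_i)$.

A 3-form without zeros or poles must be $\Omega$ times a function from $B$. So $K_X\sim0$ if and only if $D$ is integral and principal. Since $0\le\mu(g_i)-\lambda_i<1$, integrality means that every $g_i$ is admissible. Also $h^1(\mathcal O_X)=\dim H^1(\mathcal O_{C\times S})^G$ is the genus of $B$. On $\mathbb P^1$ an integral $D$ is principal exactly when (4) holds. This proves the criterion for $X$ to be Calabi–Yau.

If $X$ is birational to a Calabi–Yau threefold, its Kodaira dimension is zero, so $K_X\equiv0$ by (b). The two minimal models then agree in codimension one, and $X$ is itself Calabi–Yau.

(d) Polarize the fibration. The surface $S$ has only countably many polarizations, so uncountably many polarized fibers are isomorphic to one pair $(S,L)$. The scheme of isomorphisms from $(S,L)$ to the fibers is of finite type, and hence dominates $B$. Over a dense open set $U$ it is a torsor under the finite group $\operatorname{Aut}(S,L)$.

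Let $C^\circ$ be a connected component, with stabilizer $G$. Evaluation gives $X|_U\cong(C^\circ\times S)/G$. Since $K_X\sim0$, the threefold $X$ is a minimal model over $B$. ∎

### 3.2 Properties of the General Twist Map

For $g$ of order $n$, let
$$\chi(S,g)=\frac1n\sum_{h,k\in\langle g\rangle}\chi(S^h\cap S^k)$$
be the orbifold Euler number.

**Proposition.** *If the twist $X$ is Calabi–Yau, its Picard number and stringy Euler number are*
$$\rho(X)=1+\operatorname{rk}H^2(S,\mathbb Z)^G+\sum_i\big(|\mathcal C(g_i)|-1\big),\tag{6}$$
$$\chi_{\rm st}(X)=48+\sum_i\Big(\frac{\chi(S,g_i)}{n_i\lambda_i}-24\Big).\tag{7}$$
*If $X$ is smooth, then $h^{1,1}=\rho$ and $h^{2,1}=\rho-\chi_{\rm st}/2$.*

*Proof.* The rational Picard group of the generic fiber is $NS(S)^G_{\mathbb Q}$. This equals $H^2(S,\mathbb Q)^G$, because (4) forces $\delta\ne1$. By Theorem 1(a), vertical divisors span a space of dimension $1+\sum(|\mathcal C(g_i)|-1)$. This proves (6).

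For (7) we use Batyrev's log McKay correspondence [20]. Let $V$ be smooth and projective, and let $\sum(1-a_\nu)D_\nu$ be a $G$-invariant divisor with disjoint smooth components and $a_\nu>0$. The stringy Euler number of the quotient pair is
$$\frac1{|G|}\sum_{hk=kh}\Big[\chi\big((V^h\cap V^k)\setminus\textstyle\bigcup D_\nu\big)+\sum_\nu\chi(V^h\cap V^k\cap D_\nu)/a_\nu\Big].$$
Take $V=C\times S$, and let the divisor be minus the divisor of the pulled-back holomorphic 3-form. The $D_\nu$ are the fibers over the ramification points, with $a_\nu=n_i\lambda_i$. The quotient pair is crepant birational to $X$. The free locus contributes $24(2-N)$, and $p_i$ contributes $\chi(S,g_i)/(n_i\lambda_i)$. ∎

In type IIA terms, the last sum in (6) counts the vector multiplets from reducible fibers. These are the ones expected to be nonperturbative on the heterotic side [21].

In the hypersurface twist of [4,5], each $g_i$ fixes a curve and has age $1/\ell$ along it. It is admissible with $j=1$, and (4) becomes $N=2\ell$. This explains the choice of curve made there, and (7) extends the Euler number formula of [5].

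**The surface of order 42.** For $\mathbb P_{(1,6,14,21)}[42]$ the group acts trivially on $NS=U\oplus E_8$ [16]. By the Lefschetz formula, elements of order $1,2,3,6,7,14,21,42$ have fixed loci of Euler number $24,0,6,18,10,14,13,11$. Hence $\chi(S,g)=492$ for a generator $g$.

* Taking 84 points with $\lambda_i=41/42$ gives $\chi=48+84(492/41-24)=-960$, as in [5].
* Taking $\lambda_i=\frac1{42},\frac1{42},\frac{41}{42},\frac{41}{42}$ gives $\chi_{\rm st}=+960$.
* Taking one point with $\lambda=37/42$ and 79 with $\lambda=41/42$ gives a Calabi–Yau twist whose $\chi_{\rm st}$ has denominator 37. It has no smooth minimal model, so terminal singularities cannot be avoided in Theorem 1.

**A noncyclic group.** Let $S$ be the Fermat quartic and $G=\mathbb Z_4^3$. Use each of the four maps $x_k\mapsto ix_k$ twice. Each has $\lambda=3/4$, $|\mathcal C|=1$ and $\chi(S,g)=-9$. Equations (6) and (7) give $\rho=2$ and $\chi=-168$. These are the known values for the resulting hypersurface $\sum a_k(t)x_k^4=0$ of bidegree $(2,4)$ in $\mathbb P^1\times\mathbb P^3$.

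## 4 Application to Arbitrary K3 Fibrations

We now drop the assumption of constant modulus.

**Theorem 2.** *Let $f:X\to B$ be a projective morphism from a terminal threefold to a smooth curve, with general fiber a K3 surface. If $K_X$ is trivial near the fiber $X_p$, then*
$$\operatorname{lct}(X,X_p)\in\Lambda .$$
*Conversely, each of the 392 elements of $\Lambda$ is the threshold of a fiber of a Calabi–Yau twist.*

### 4.1 The Allowed Thresholds

Write $\lambda=\operatorname{lct}(X,X_p)=a/m$ in lowest terms. Let $\Omega$ generate $K_X$ near $X_p$, let $t$ be a coordinate at $p$, and put $\Theta=t^{-\lambda}\Omega$. The numbers $A_\Theta(E)$ are the log discrepancies of $(X,\lambda X_p)$. They are nonnegative, and at least one vanishes.

After a base change $t=s^n$ with $m\mid n$, the family has a Kulikov model $W$ [22]. This model is smooth, its central fiber $W_0$ is reduced with normal crossings, and $K_W+W_0$ is trivial.

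The form $\Theta$ is a generator of $K_W+W_0$ times a power of $s$. The power is zero, because the minimum of $A_\Theta$ is zero. Thus $\Theta/(ds/s)$ generates the extended Hodge bundle $F^2$. The deck transformation $s\mapsto\mathbf e(1/n)s$ multiplies it by $\mathbf e(-\lambda)$. Hence the semisimple part of the monodromy acts on the line $F^2_{\lim}$ by $\mathbf e(\pm\lambda)$; compare [10].

**Types II and III.** The line $F^2_{\lim}$ injects into the top weight-graded piece of the limit mixed Hodge structure. That piece is a rational vector space of dimension 2 or 1, preserved by the monodromy [23]. So $\varphi(m)\le2$, and $\lambda\in\Lambda$.

**Type I.** Here $W_0$ is a projective K3 surface $S$. It is the only divisor over $W$ with $A_\Theta=0$. The deck group therefore acts birationally on $S$, and hence biregularly. Its image $G$ has $|\delta(G)|=m$, so $m\in I$.

Downstairs, $(X,\lambda X_p)$ has a unique divisor $F$ of log discrepancy zero, and $\mathbb C(F)=\mathbb C(S)^G$. The residue $\eta$ of $\Theta^m$ along $F$ pulls back to a constant multiple of $\omega^m$. We claim that
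$$1-j\lambda\in\mathcal A(S,G)\quad\text{for some integer }j\ge1.\tag{8}$$

If $F$ is a component of $X_p$, of multiplicity $j$, then $1-j\lambda=0$ and (8) holds.

Otherwise, apply [24, Cor. 1.4.3] to the klt pair $(X,(\lambda-\epsilon)X_p)$. It gives a $\mathbb Q$-factorial model $Y\to X$ whose only exceptional divisor is $F$. Write $X_p=\sum m_iE_i$, and keep the notation $E_i$ for the strict transforms. The crepant pullback
$$\big(Y,\ F+\lambda\textstyle\sum m_iE_i\big)$$
is purely log terminal, since $F$ is the only divisor of log discrepancy zero. The fiber is connected and $Y$ is $\mathbb Q$-factorial, so $F$ meets some $E_i$ along a curve $\Gamma$.

We apply Shokurov's adjunction formula [25, Ch. 16]. At the generic point of $\Gamma$, the threefold $Y$ has a cyclic quotient singularity of some order $d\ge1$. The coefficient of $\Gamma$ in the different on $F$ is less than 1 and equals
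$$1-\frac1d+\frac{\lambda}{d}\sum m_il_i .$$
Here the $l_i$ are nonnegative integers, and $l_i>0$ when $\Gamma\subset E_i$. The different is $-\operatorname{div}(\eta)/m$. With $j=\sum m_il_i\ge1$ we obtain
$$dA_\eta(\Gamma)=1-j\lambda\in(0,1).$$
Lemma 1 now gives (8).

By (1), statement (8) also holds for a purely non-symplectic pair of order $m$. Every fraction in Table 2 exceeds $1/2$. If $\lambda$ were one of them, (8) would force $j=1$, contradicting Lemma 3. Hence $\lambda\in\Lambda$.

### 4.2 Realization by Twists

A smooth fiber has $\lambda=1$. Let $\lambda\in\Lambda$ be less than 1. By Lemma 3, some row of Table 1, of order $M$, has $1-\lambda=k_1/M$ as an age. Let $(S,G)$ be its purely non-symplectic pair.

Every row has two coprime weights $w,w'$ with $(w-1)(w'-1)\le M$. All integers that are at least $M$ therefore lie in the semigroup generated by $w$ and $w'$. So we can write
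$$2M-k_1=k_2+\dots+k_N,\qquad k_i\in\{w,w'\}.$$

Let $g_i\in G$ be the element with $\delta(g_i)=\mathbf e(k_i/M)$. It has a fixed point of age $k_i/M$. By (3) with $j=1$, it is admissible and $\lambda_i=1-k_i/M$.

The product of the $g_i$ is 1. Riemann's existence theorem gives a connected cover of $\mathbb P^1$ with these local monodromies, whose group is the subgroup they generate. Condition (4) holds by construction. By Theorem 1, the twist is Calabi–Yau and has threshold $\lambda$ at $p_1$. This completes the proof of Theorem 2. ∎

The smallest element of $\Lambda$ is $1/66$. Since $\lambda m_i\le1$, every fiber component in Theorem 2 has multiplicity at most 66. The twist with $\lambda=1/66$ attains this bound, by Theorem 1(a). The corresponding bound in Kodaira's list is 6.

The largest element of $\Lambda$ below 1 is $41/42$, in agreement with [12]. By (4), a Calabi–Yau twist has at most 84 branch points, and the example $\mathbb P_{(1,1,12,28,42)}[84]$ of [5] attains this.

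The exclusions in Theorem 2 apply in particular to smooth Calabi–Yau threefolds. We have not determined which of the 392 values can be realized with a smooth total space.
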